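\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mF}{\mathfrak F}
\newcommand{\mH}{\mathfrak H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\uugd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uuE}{\underline{\underline{E}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\HH}{\mathrm{H}}

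\title[Residual properties and virtually cyclic stabilizers]{Residual properties and classifying spaces with virtually cyclic stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a virtually residually (finite nilpotent) group whose torsion elements have bounded order. We show that $G$ has a finite dimensional classifying space with virtually cyclic stabilizers as soon as it has a finite dimensional classifying space for proper actions. Hence a problem of Lafont has no solution in this class. For residually finite groups with torsion of bounded exponent, the gap between the two dimensions is bounded, up to an additive constant, by the number of primes at which roots fail to be unique, and this is optimal. We also prove L\"uck's inequality $\uugd(G)\le \gd(G)+1$ for torsion-free residually $p$ groups that contain no non-cyclic subgroup of $\Q$.
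\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a discrete group and let $\mF$ be a family of subgroups of $G$. A model for the classifying space $E_{\mF}G$ is a $G$-CW-complex with stabilizers in $\mF$ in which every member of $\mF$ has a contractible fixed point set. For the families of finite and of virtually cyclic subgroups one writes $\uE G$ and $\uuE G$, and the least dimensions of their models are denoted by $\ugd(G)$ and $\uugd(G)$. The space $\uuE G$ is the one that appears in the Farrell--Jones conjecture \cite{FJ}, whereas $\uE G$ is the one that geometry usually provides. One always has $\ugd(G)\le\uugd(G)+1$. The basic problem is to go in the other direction. Lafont \cite[46.4]{Lafont} asked for a group with $\ugd(G)<\infty$ and $\uugd(G)=\infty$, and L\"uck \cite{LuckCAT} (see also \cite{LW}) asked for which groups
\begin{equation}\label{eq: luck}
\uugd(G)\le \ugd(G)+1 .
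\end{equation}

So far, finite dimensional models for $\uuE G$ have been found one class of groups at a time. They exist for word-hyperbolic groups (Juan-Pineda, Leary, \cite{JPL}), virtually polycyclic groups (L\"uck, Weiermann, \cite{LW}) and $\mathrm{CAT}(0)$-groups (L\"uck, \cite{LuckCAT}). Degrijse and Petrosyan \cite{DP1} obtained them for elementary amenable groups of finite Hirsch length and cardinality $\aleph_n$, by determining the commensurators of cyclic subgroups. Later work treats mapping class groups \cite{DP3}, linear groups \cite{DKP}, $\mathrm{Out}(F_n)$ \cite{GS}, and normally poly-free and poly-surface groups (see \cite{HL}). Each of these results uses the particular geometry or structure of the groups concerned. In \cite{DP2} it was shown that \eqref{eq: luck} can fail by an arbitrary amount, even for subgroups of $\mathrm{GL}_n(\Z)$.

We show that no geometric input is needed once the group has enough finite quotients of prime power order. Call $G$ \emph{residually (finite nilpotent)} if each non-trivial element survives in a finite $p$-group, where $p$ may depend on the element. For finitely generated groups this is the same as residual nilpotence. Say that $G$ has \emph{torsion of bounded exponent} if there is a bound on the orders of its torsion elements. Its finite subgroups may still be arbitrarily large.

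\begin{thma}
Let $G$ be a virtually residually (finite nilpotent) group with torsion of bounded exponent. Then $\uugd(G)$ is finite if and only if $\ugd(G)$ is finite. If $G$ is torsion-free and residually (finite nilpotent), then
\[ \uugd(G)\le 2\,\gd(G)+3. \]
\end{thma}

Here and below there is no restriction on the cardinality of $G$. The next theorem identifies what makes \eqref{eq: luck} fail. We say that $G$ has \emph{unique $q$-th roots} if $x^q=y^q$ implies $x=y$. A residually $p$ group has unique $q$-th roots for all primes $q\neq p$.

\begin{thmb}
Let $G$ be a residually finite group with torsion of bounded exponent, and let $d\ge 2$ be an integer with $\ugd(G)\le d$.
\begin{itemize}
\item[(a)] If $G$ has unique $q$-th roots for all but $r$ primes $q$, then $\uugd(G)\le d+r+4$.
\item[(b)] If $G$ is torsion-free, residually $p$ and contains no non-cyclic subgroup of $\Q$, then $\uugd(G)\le d+1$.
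\end{itemize}
\end{thmb}

The bound in (b) is attained by $\Z^d$ (see \cite{LW}). The bound in (a) is optimal up to the additive constant. Indeed, the torsion-free groups $\Lambda_r$ of \cite[Theorem C]{DP2} satisfy $\uugd(\Lambda_r)\ge\gd(\Lambda_r)+r-1$. They embed in $\Z\times\prod_{i=1}^r (A_i\rtimes C_{p_i})$, where the $A_i$ are right-angled Artin groups and $A_i\rtimes C_{p_i}$ is residually $p_i$. So they have unique $q$-th roots for all but $r$ primes.

We do not settle Lafont's problem for all groups, nor for all residually finite groups. We can, however, say where a residually finite solution with torsion of bounded exponent would have to come from. Let $\Delta(G)$ be the supremum of the Bredon cohomological dimensions $\ucd(E)$, where $E$ runs over the groups that have a normal subgroup which embeds in $G$ and has finite cyclic quotient. This is a variant of the invariant $\delta$ of \cite{DP2}, where it is observed that a group with finite $\ugd$ and infinite $\delta$ would lead to a solution of Lafont's problem. The following is a converse.

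\begin{thmc}
If $G$ is residually finite with torsion of bounded exponent, then $\uugd(G)\le\max\{2,\Delta(G)\}+4$.
\end{thmc}

Finitely generated linear groups, mapping class groups and $\mathrm{Out}(F_n)$ are virtually residually $p$ (see \cite{Wehrfritz}, \cite{Paris}, \cite{Toinet}). Theorem A therefore gives a single reason for the finiteness of their virtually cyclic dimension, whenever $\ugd$ is finite. It also gives the following.

\begin{cord}
The following groups admit a finite dimensional classifying space with virtually cyclic stabilizers:
\begin{itemize}
\item[(a)] $\mathrm{Out}(A)$, for every finitely generated right-angled Artin group $A$;
\item[(b)] every group with a finite subnormal series whose factors are finitely generated free groups;
\item[(c)] every extension of a finitely generated, virtually residually $p$ group of finite virtual cohomological dimension by a virtually torsion-free group $Q$ with $\uugd(Q)<\infty$.
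\end{itemize}
Moreover, \eqref{eq: luck} holds for every subgroup of the level $3$ congruence subgroup of $\mathrm{GL}_n(\Z)$.
\end{cord}

As in \cite{DP1}, the push-out of L\"uck and Weiermann reduces everything to commensurators. These are essentially groups $N$ with a normal subgroup $Z\subseteq\Q$, and one needs a bound on $\ucd(N/Z)$, although $N/Z$ comes with no proper action on a finite dimensional contractible space. Our method is to adjoin roots to $Z$ rather than divide by it. The finite subgroups of $N/Z$ then appear as finite subgroups of finite extensions of $N$. We bound the dimension of these extensions in Section~\ref{sec: finite}, and in Section~\ref{sec: comm} we pass to $N/Z$ by means of a Gysin sequence.

\section{Preliminaries}
Let $\mF$ be a family of subgroups of $G$, closed under conjugation and under passage to subgroups. The orbit category $\mathcal O_{\mF}G$ consists of the $G$-sets $G/K$ with $K\in\mF$ and the $G$-maps between them. A \emph{module} over it is a contravariant functor to abelian groups. A $G$-set $\Omega$ gives a module $\Z[\Omega^{-}]\colon G/K\mapsto\Z[\Omega^K]$, which is free when the stabilizers of $\Omega$ lie in $\mF$. Thus a $G$-CW-complex $X$ with stabilizers in $\mF$ has a free cellular chain complex $C_*(X^{-})$, and the cohomology of $\Hom(C_*(X^-),M)$ is the Bredon cohomology $\HH^*_G(X;M)$. For $X=E_\mF G$ this is $\Ext^*(\underline\Z,M)$, where $\underline\Z$ is the constant module. The projective dimension of $\underline\Z$ is denoted by $\cd_\mF(G)$, and the least dimension of a model for $E_\mF G$ by $\gd_\mF(G)$. Neither increases when $G$ is replaced by a subgroup $L$ and $\mF$ by the family $\mF\cap L$ of its members that lie in $L$.

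\begin{theorem}[{L\"uck--Meintrup, \cite[0.1]{LM}}]\label{th: LM}
One has $\cd_\mF(G)\le\gd_\mF(G)\le\max\{3,\cd_\mF(G)\}$.
\end{theorem}

\begin{theorem}[{L\"uck, \cite[2.4]{LuckType}}]\label{th: index}
If $L$ has finite index in $G$, then $\ugd(G)\le[G:L]\,\ugd(L)$ and $\uugd(G)\le[G:L]\,\uugd(L)$.
\end{theorem}

The next lemma is well known (see \cite[\S5]{MP02} and \cite[\S5]{LW}).

\begin{lemma}\label{lemma: change}
\begin{itemize}\item[]
\item[(a)] If $G$ is the union of subgroups $G_1\subseteq G_2\subseteq\cdots$ and the members of $\mF$ are finitely generated, then $\cd_\mF(G)\le 1+\sup_k\cd_{\mF\cap G_k}(G_k)$.
\item[(b)] If $\pi\colon G\to Q$ is onto and $\mH$ is a family of subgroups of $Q$ containing $\pi(\mF)$, then
$\cd_\mF(G)\le\cd_\mH(Q)+\sup_{K\in\mH}\cd_{\mF\cap\pi^{-1}(K)}(\pi^{-1}(K))$.
\end{itemize}
\end{lemma}
\begin{proof}
For any subgroup $L$, the chain complex of $G\times_L E_{\mF\cap L}L$ is a free resolution of $\Z[(G/L)^-]$. Hence this module has projective dimension at most $\cd_{\mF\cap L}(L)$. Now resolve $\underline\Z$ by summands of sums of such modules. In (a) use the tree with vertex set $\coprod_k G/G_k$, and in (b) pull back a projective resolution from $Q$.
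\end{proof}

For an infinite cyclic subgroup $H$ of $G$, the commensurator $\Comm_G[H]$ is the group of all $g\in G$ such that $H\cap gHg^{-1}$ is infinite. Let $\mF[H]$ be the family consisting of its finite subgroups and of its virtually cyclic subgroups that have infinite intersection with $H$.

\begin{theorem}[{L\"uck--Weiermann, \cite[\S2]{LW}}]\label{th: LW}
Suppose that $\ugd(G)\le n-1$ and that $\gd_{\mF[H]}(\Comm_G[H])\le n$ for every infinite cyclic subgroup $H$ of $G$. Then $\uugd(G)\le n$.
\end{theorem}

We will use the Gysin sequence in the following algebraic form.

\begin{lemma}\label{lemma: gysin}
Let $C$ be a complex of projective modules, concentrated in degrees $0,\dots,D$, whose only non-zero homology modules are $H_0$ and $H_1$.
\begin{itemize}
\item[(a)] There is a class in $\Ext^2(H_0,H_1)$ such that the Yoneda product with it maps $\Ext^{j-2}(H_1,M)$ onto $\Ext^j(H_0,M)$, for all $M$ and all $j>D$.
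\item[(b)] If $H_0$ and $H_1$ have the same finite projective dimension $c$, then $c\le D-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The hypercohomology spectral sequence has two rows and gives exact sequences
\[ \HH^{j-1}\Hom(C,M)\to\Ext^{j-2}(H_1,M)\to\Ext^j(H_0,M)\to \HH^j\Hom(C,M), \]
in which the middle map is the product with the $k$-invariant of $C$. This proves (a). For (b), take $j=c+2$ and choose $M$ with $\Ext^c(H_1,M)\ne0$. Then $\HH^{c+1}\Hom(C,M)\ne0$.
\end{proof}

\begin{notation}\rm
\begin{itemize}\item[]
\item[-] For the family of finite subgroups we write $\ucd(G)$ instead of $\cd_\mF(G)$. The rational homological dimension of $G$ is $\hd_\Q(G)$. Note that $\hd_\Q(G)\le\ugd(G)$.
\item[-] A \emph{rank one group} is a group isomorphic to a non-zero subgroup of $\Q$.
\item[-] If $G$ has torsion of bounded exponent, then $\epsilon$ denotes the least common multiple of the orders of its torsion elements.
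\item[-] A module is \emph{rational} if its values are $\Q$-vector spaces.
\end{itemize}
\end{notation}

\section{Finite extensions}\label{sec: finite}
In this section we show that a finite cyclic extension raises $\ucd$ by at most one for each prime involved, however large the extension is. For groups with bounded torsion there are related bounds in terms of lengths of chains of finite subgroups, due to L\"uck \cite{LuckType} and Mart\'inez-P\'erez \cite{MP07}. Here the torsion of the subgroup is arbitrary and costs nothing. The last step of the proof is Serre's transfer argument in the top degree \cite{Serre}.

\begin{proposition}\label{prop: finite}
Let $\G$ be a normal subgroup of finite index in a group $E$. Suppose that the images of all finite subgroups of $E$ lie in a normal cyclic subgroup $C$ of $E/\G$, and that at most $r$ primes occur as divisors of the orders of these images. Then
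\[ \ucd(E)\le\ucd(\G)+r. \]
\end{proposition}
\begin{proof}
We may assume that $d=\ucd(\G)$ is finite. Then $c=\ucd(E)$ is finite too, by Theorems \ref{th: LM} and \ref{th: index}. Define the \emph{level} of a finite subgroup of $E$ to be the order of its image in $C$. Let $X$ be a model for $\uE E$, and let $X_n$ be the subcomplex of points whose stabilizer has level divisible by $n$. If $n$ divides $|C|$, let $E_n$ be the preimage of the subgroup of order $n$ of $C$. It is normal in $E$.

\smallskip
\emph{Step 1: $\HH^j_{E_n}(X_n;M)=0$ for all $j>d$ and all $M$.}
Let $\mathcal I$ be the full subcategory of the orbit category of $E_n$ on the orbits $E_n/K$ with $K$ finite of level $n$. All $E_n$-stabilizers of $X_n$ have level $n$, and $X_n^K=X^K$ is contractible when $K$ has level $n$. So $C_*(X_n^-)$ is a free resolution of the constant $\mathcal I$-module, and $\HH^*_{E_n}(X_n;M)=\Ext^*_{\mathcal I}(\underline\Z,M)$.

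If $K$ has level $n$, then $\G$ acts transitively on $E_n/K$. Restricting the action therefore gives a functor $U$ from $\mathcal I$ to the orbit category of $\G$ for the family of finite subgroups. Composition with $U$ is exact, commutes with direct sums and preserves the constant module. It suffices to show that it preserves free modules.

Let $L$ be a finite subgroup of $\G$ and consider the coinduced $E_n$-set $\Omega=\mathrm{map}_\G(E_n,\G/L)$. Evaluation at the identity is a $\G$-map $\Omega\to\G/L$, so the stabilizers of $\Omega$ are finite. Their levels divide $n$. Let $\Omega_n$ be the set of points whose stabilizer has level $n$. For $K$ of level $n$ we have, naturally in $E_n/K$,
\[ \mathrm{map}_\G(E_n/K,\G/L)=\Omega^K=\Omega_n^K. \]
Hence $\Z[(\G/L)^-]\circ U=\Z[\Omega_n^-]$, and this is a free $\mathcal I$-module.

\smallskip
\emph{Step 2: let $X_{>n}$ be the union of the $X_{np}$ over all primes $p$. Then $\HH^j_{E_n}(X_n,X_{>n};M)=0$ for all $j>d+r$ and all $M$.}
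Suppose $n$ divides $n'$ and $n'$ divides $|C|$. Then $\HH^*_{E_n}(X_{n'};M)=\HH^*_{E_{n'}}(X_{n'};\widetilde M)$, where $\widetilde M(E_{n'}/K)$ is the group of homomorphisms $\Z[(E_{n'}/K)^-]\to M$ over the orbit category of $E_n$. By Step 1, this vanishes above degree $d$. At most $r$ of the complexes $X_{np}$ are non-empty, and each non-empty intersection of them has the form $X_{n'}$. By the Mayer--Vietoris sequence and induction on $r$, we get $\HH^j_{E_n}(X_{>n};M)=0$ for $j>d+r-1$. The claim follows from the exact sequence of the pair.

\smallskip
\emph{Step 3.} Choose $M$ with $\HH^c_E(X;M)\ne0$. If there is a map $E/K\to E/K'$, then the level of $K$ divides that of $K'$. So the values of $M$ in levels at most $k$ form a submodule, for each $k$. Passing to a quotient of this finite filtration, we may assume that $M$ vanishes outside a single level $n$.

Let $M'(E/K)$ be the group of functions from $E_n\backslash E/K$ to $M(E/K)$. When $K$ has level $n$, the group $E/E_n$ acts freely and transitively on $E_n\backslash E/K$, so maps between orbits of level $n$ induce bijections between these sets. Hence $M'$ is a module, and summing the values of a function defines an epimorphism $M'\to M$. Since $\HH^c_E(X;-)$ is right exact, $\HH^c_E(X;M')\ne0$. An $E$-orbit of cells $E/K$ of level $n$ splits into $E_n$-orbits indexed by $E_n\backslash E/K$, with unchanged stabilizers. Comparing cochain complexes, we find
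\[ \HH^c_E(X;M')=\HH^c_{E_n}(X_n,X_{>n};M). \]
Step 2 now gives $c\le d+r$.
\end{proof}

\section{Commensurators in residually finite groups}\label{sec: comm}
Throughout this section, $G$ is a residually finite group with torsion of bounded exponent. We first replace commensurated subgroups by normal ones. For general results of this kind, see \cite{CKRW}.

\begin{lemma}\label{lemma: chain}
Let $H=\langle h\rangle$ be an infinite cyclic subgroup of $G$. Then $\Comm_G[H]$ is the union of subgroups $N_1\subseteq N_2\subseteq\cdots$ containing $H$, each of which has a maximal normal rank one subgroup that meets $H$ non-trivially.
\end{lemma}
\begin{proof}
View $G$ as a subgroup of its profinite completion. Let $P_k$ be the closure of $\langle h^{k!}\rangle$ and let $N_k$ be the normalizer of $P_k$ in $\Comm_G[H]$. Closed subgroups of a procyclic group are invariant under its continuous automorphisms, so $N_k\subseteq N_{k+1}$. Suppose $gh^ag^{-1}=h^b$ with $a,b\neq0$. In any finite quotient of $G$, the images of $\langle h^a\rangle$ and $\langle h^b\rangle$ are subgroups of the same order in a cyclic group, so they coincide. Thus $g$ normalizes the closure of $\langle h^a\rangle$, and $g\in N_{|a|}$.

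The elements of $G\cap P_k$ that have a non-zero power in $H$ form an abelian normal subgroup of $N_k$ of torsion-free rank one. Their $\epsilon$-th powers form a normal rank one subgroup of $N_k$ that contains $h^{\epsilon k!}$. By Zorn's lemma, it lies in a maximal one.
\end{proof}

\begin{lemma}\label{lemma: primes}
Let $N$ be a subgroup of $G$ and let $Z$ be a maximal normal rank one subgroup of $N$. Let $\Pi$ be the set of primes $q$ such that $N/Z$ has an element of order $q$.
\begin{itemize}
\item[(a)] If $G$ has unique $q$-th roots, then $q\notin\Pi$.
\item[(b)] If $G$ is residually (finite nilpotent), then at most $\ugd(G)$ primes in $\Pi$ do not divide $\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q\in\Pi$ be a prime that does not divide $\epsilon$. We claim that there are $x_q\ne y_q$ in $N$ with $x_q^q=y_q^q$. Suppose not, and put $R=\{g\in N\mid g^q\in Z\}$. An element $g\ne1$ of $R$ commutes with the non-trivial element $g^q$ of $Z$, so it centralizes $Z$. For $x\in R$, the elements $x$ and $gxg^{-1}$ then have the same $q$-th power, so they are equal. Therefore $R$ is an abelian normal subgroup of $N$, and $g\mapsto g^q$ embeds it in $Z$. By maximality $R=Z$, which contradicts $q\in\Pi$.

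A group with unique $q$-th roots has no element of order $q$, so the claim proves (a). For (b), put $u_q=x_qy_q^{-1}$. This element is killed by every homomorphism from $G$ to a finite $p$-group with $p\neq q$. For $q\ne q'$, the commutator $[u_q,u_{q'}]$ thus dies in all finite groups of prime power order, so it is trivial. If $\prod_q u_q^{a_q}=1$, then $u_q^{a_q}$ dies in the finite $q$-groups as well, so $u_q^{a_q}=1$. Finally, $u_q$ survives in some finite $q$-group and $q$ does not divide $\epsilon$, so $u_q$ has infinite order. Hence the $u_q$ are a basis of a free abelian subgroup of $G$, and its rank is at most $\ugd(G)$.
\end{proof}

The next lemma deals with the rational part of the problem. Its proof rests on the nilpotence of an Euler class, a property whose importance for quotients of centralizers goes back to Burghelea \cite{Burghelea} and Eckmann \cite{Eckmann}.

\begin{lemma}\label{lemma: rational}
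Let $N$ be a subgroup of $G$ with $d=\ugd(N)<\infty$ and let $Z$ be a normal rank one subgroup of $N$. Then $\hd_\Q(N/Z)\le d-1$.
\end{lemma}
\begin{proof}
First assume that $Z=\langle h\rangle$ is cyclic and central. Choose a finite quotient of $N$ in which $h^\epsilon$ survives. Some prime $p$ divides the order of the image $\bar h$ of $h$ to a higher power than it divides $\epsilon$. Since $\hd_\Q$ is unchanged on passing to a subgroup of finite index, we may replace $N$ by the preimage of $\langle\bar h\rangle$. We then have a homomorphism $\phi\colon N\to\Z/p$ that is non-zero on $h$ and vanishes on all torsion elements.

Put $Q=N/Z$ and $R=\Z_{(p)}$. Let $X$ be a $d$-dimensional model for $\uE N$, let $X'$ be any model for $\uE Q$, and put $B=X'/Q$. The product $X\times X'$ is again a model for $\uE N$. Filtering $(X\times X')/N$ by the skeleta of $B$, we obtain a spectral sequence that converges to $\HH_*(X/N;R)$. A cell of $B$ contributes $\HH_*(X/V;R)$ to its first page, where $V\subseteq N$ is the preimage of the stabilizer of a cell of $X'$ above it.

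Such a group $V$ is virtually cyclic with infinite center. So its torsion elements form a finite normal subgroup $T$ with $V/T\cong\Z$, and $X/V$ is homotopy equivalent to a circle with first homology $V/T$. As $\phi$ factors through $V/T$, the element $h$ generates $(V/T)\otimes R$. The second page therefore has two rows, which we identify with $\HH_*(B;R)$, using $h$ for the upper one. The differential
\[ S\colon \HH_{i+2}(B;R)\to \HH_i(B;R) \]
is onto for $i\ge d$, because its cokernel embeds in $\HH_{i+1}(X/N;R)=0$.

The kernel of $\phi$ also maps onto $Q$. It has a spectral sequence of the same form, with $h^p$ in place of $h$, and with a differential $S'$. The natural map between the two spectral sequences is the identity on the lower row and multiplication by $p$ on the upper row. Hence $S=pS'$. It follows that $\HH_{2d}(B;R)$ is $p$-divisible, so the map $S^d\colon \HH_{2d}(B;R)\to \HH_0(B;R)=R$ is zero.

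If we use $EQ$ in place of $X'$, we get the Lyndon--Hochschild--Serre spectral sequence of $N\to Q$. Up to sign, its differential is the cap product with the Euler class $e\in \HH^2(Q;\Z)$. By naturality for the map $EQ\to X'$, the class $e^d$ evaluates to zero on $\HH_{2d}(Q;R)$. So $e^d=0$ in $\HH^{2d}(Q;\Q)$. For every $\Q Q$-module $M$ and $i\ge d$, the map $e\,\cap\colon \HH_{i+2}(Q;M)\to \HH_i(Q;M)$ is onto, since $\HH_{i+1}(N;M)=0$. Composing $d$ of these maps gives $\HH_i(Q;M)=0$.

Now consider the general case. Let $N^0$ be the centralizer of $Z$ in $N$ and let $1\ne h\in Z$. The group $N^0/Z$ is the quotient of $N^0/\langle h\rangle$ by a locally finite subgroup, so $\hd_\Q(N^0/Z)\le d-1$. Let $L/Z$ be a finitely generated subgroup of $N/Z$. As $N/N^0\subseteq\Q^\times$ is abelian, $c=\hd_\Q(L/Z)$ is finite. For every $\Q[L/Z]$-module $M$, the Lyndon--Hochschild--Serre spectral sequence gives
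\[ \HH_{c+1}(L;M)\cong \HH_c(L/Z;Z\otimes M). \]
Since $Z\otimes\Q$ is one-dimensional, the right-hand side is non-zero for some $M$. Thus $c\le d-1$. The lemma follows, because homology commutes with directed unions.
\end{proof}

We now adjoin roots. For the rest of this section, $N$ is a subgroup of $G$ with a normal rank one subgroup $Z$, and \emph{we assume that all finite subgroups of $Q=N/Z$ act trivially on $Z$}. This is automatic when $N$ is torsion-free, since then a non-trivial element of finite order modulo $Z$ commutes with a non-trivial element of $Z$.

Put $A=Z\otimes\Q$. For a $Q$-submodule $B$ with $Z\subseteq B\subseteq A$, let $N_B$ be the quotient of $B\rtimes N$ that identifies the two copies of $Z$. Thus $N_B=BN$, $B\cap N=Z$, and there is an extension
\[ 1\to B\to N_B\to Q\to1 . \]
For a positive integer $m$ and $B=\frac1mZ$, we write $N(m)$ for $N_B$.

\begin{lemma}\label{lemma: roots}
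For every $m$ we have $\ucd(N(m))\le\Delta(G)$. If $Q$ has elements of order $q$ for at most $r$ primes $q$, then also $\ucd(N(m))\le\ucd(N)+r$.
\end{lemma}
\begin{proof}
Let $B=\frac1mZ$ and let $\G$ be the kernel of the action of $N$ on the finite cyclic group $B/Z$. Since $[B,\G]\subseteq Z\subseteq\G$, both $\G$ and $B\G$ are normal subgroups of finite index in $N(m)$, and $B\G/\G\cong B/Z$. A finite subgroup of $N(m)$ embeds in $Q$. By our assumption it acts trivially on $B$, so it lies in $B\G$. Proposition \ref{prop: finite}, applied to $B\G$ with $C=1$, gives $\ucd(N(m))\le\ucd(B\G)\le\Delta(G)$. Applied to $\G$ with $C=B\G/\G$, it gives the second bound.
\end{proof}

\begin{proposition}\label{prop: quotient}
Let $s\ge2$ be an integer such that $\ucd(N(m))\le s$ for all $m$.
\begin{itemize}
\item[(a)] We have $\ucd(Q)\le s+1$.
\item[(b)] If $s\ge 3$, $Z$ is cyclic and the finite subgroups of $Q$ have bounded order, then $\ucd(Q)\le s-1$.
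\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $N_B\to Q$ splits over every finite subgroup $K$ of $Q$. The preimage of $K$ is then $B\times\widetilde K$, where $\widetilde K\cong K$ is its torsion subgroup. Let $W$ be a model for $\uE N_B$. The group $B$ acts freely on $W$, and $Y=W/B$ is a $Q$-CW-complex with finite stabilizers. The orbit $Bw$ is fixed by $K$ exactly when the stabilizer of $w$ in $B\times\widetilde K$ maps onto $K$, that is, when it equals $\widetilde K$. Hence $Y^K=W^{\widetilde K}/B$ is an aspherical complex with fundamental group $B$. As $B$ has rank one, $C=C_*(Y^-)$ is a complex of free modules over the orbit category of $Q$ with
\[ H_0(C)=\underline\Z,\qquad H_1(C)=\underline B,\qquad H_j(C)=0\ \text{ for } j\ge2 . \]
Here $\underline B(Q/K)=B^K=B$.

\smallskip
(a) Take $B=A$. The splitting condition holds because $\HH^2(K;A)=0$. Since $N_A$ is the union of the groups $N(k!)$, Lemma \ref{lemma: change}(a) and Theorem \ref{th: LM} allow us to choose $W$ of dimension at most $D=s+1$.

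We first work in the category of rational modules, where tensoring with $\underline A$ is an auto-equivalence. Apply Lemma \ref{lemma: gysin}(a) to the complexes $C\otimes\underline A^{\otimes i}$ for $0\le i<k$, where $\underline A^{\otimes0}=\underline\Q$. We find that for $j>D+2k$ the product with a certain class in
\[ \Ext^{2k}(\underline\Q,\underline A^{\otimes k})=\HH^{2k}(Q;A^{\otimes k}) \]
maps onto $\Ext^j(\underline\Q,M)$, for all rational $M$. The displayed equality holds because the rational chain complex of $\uE Q$ is a projective $\Q Q$-resolution of $\Q$. The right-hand side is dual to the homology of $Q$ with coefficients in the dual of $A^{\otimes k}$. Since $N=N(1)$ has finite $\ugd$, it vanishes for large $k$ by Lemma \ref{lemma: rational}. So $\underline\Q$ has finite projective dimension as a rational module, and by Lemma \ref{lemma: gysin}(b) this dimension is at most $D-1$.

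We return to arbitrary modules. The abelian groups $\Q$ and $\Q/\Z$ have free resolutions of length one. So projective rational modules have projective dimension at most one, and $\underline\Q$ has projective dimension at most $D$. Since $A$ is torsion-free and divisible, $C\otimes\Q/\Z$ is a resolution of the constant module $\underline{\Q/\Z}$, which therefore has projective dimension at most $D+1$. The exact sequence
\[ \Ext^j(\underline\Q,M)\to\Ext^j(\underline\Z,M)\to\Ext^{j+1}(\underline{\Q/\Z},M) \]
now shows that $\ucd(Q)\le D$.

\smallskip
(b) Let $m$ be a common multiple of the orders of the finite subgroups $K$ of $Q$, and take $B=\frac1mZ$. Under the isomorphism $B\cong Z$, the map $\HH^2(K;Z)\to \HH^2(K;B)$ is multiplication by $m$, so it is zero. The splitting condition therefore holds, and we can choose $W$ of dimension at most $s$. The module $\underline B$ is $\underline\Z$ twisted by a sign, so both have projective dimension $\ucd(Q)$. This is finite by (a), and Lemma \ref{lemma: gysin}(b) finishes the proof.
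\end{proof}

\section{Proofs of Theorems A, B and C}
Let $G$ be a residually finite group with torsion of bounded exponent. Consider the pairs $(N,Z)$ in which $N$ is a subgroup of $G$ and $Z$ is a maximal normal rank one subgroup of $N$. If $G$ is torsion-free, put $N^+=N$. Otherwise, let $N^+$ be the subgroup of index at most two that acts on $Z$ by positive scalars. In both cases the finite subgroups of $N^+/Z$ act trivially on $Z$, so the results above apply to the groups $N^+(m)$.

\begin{proposition}\label{prop: main}
Let $s\ge2$ be an integer such that $\ucd(G)\le s$, and such that $\ucd(N^+(m))\le s$ for all pairs $(N,Z)$ and all $m$. Then $\uugd(G)\le s+4$. If $G$ is torsion-free, then $\uugd(G)\le s+3$.
\end{proposition}
\begin{proof}
Let $H$ be an infinite cyclic subgroup of $G$, and let $(N,Z)$ be one of the pairs given by Lemma \ref{lemma: chain}. By Proposition \ref{prop: quotient}(a) we have $\ucd(N^+/Z)\le s+1$, and so $\ucd(N/Z)\le s+2$ by Proposition \ref{prop: finite}.

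Every member of $\mF[H]\cap N$ has finite image in $N/Z$. Conversely, the preimage $L$ of a finite subgroup of $N/Z$ is the union of an increasing sequence of members of $\mF[H]$, so $\cd_{\mF[H]\cap L}(L)\le1$. Lemma \ref{lemma: change} now gives
\[ \cd_{\mF[H]\cap N}(N)\le s+3\qquad\text{and}\qquad \cd_{\mF[H]}(\Comm_G[H])\le s+4 . \]
By Theorems \ref{th: LM} and \ref{th: LW}, we obtain $\uugd(G)\le s+4$. If $G$ is torsion-free, the passage from $N^+$ to $N$ is not needed and the bound drops by one.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem A]
The inequality $\ugd(G)\le\uugd(G)+1$ (see \cite[5.1]{LW}) gives one implication. For the other, Theorem \ref{th: index} allows us to assume that $G$ is residually (finite nilpotent). Let $d=\ugd(G)$ be finite. We may assume that $d\ge 1$, as otherwise $G$ is finite. Let $w$ be the number of prime divisors of $\epsilon$. By Lemma \ref{lemma: primes}(b), each group $N/Z$ has elements of order $q$ for at most $d+w$ primes $q$. By Lemma \ref{lemma: roots}, Proposition \ref{prop: main} applies with $s=2d+w$. So $\uugd(G)$ is finite, and it is at most $2d+3$ when $G$ is torsion-free.
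\end{proof}

\begin{proof}[Proof of Theorem B]
(a) By Lemmas \ref{lemma: primes}(a) and \ref{lemma: roots}, Proposition \ref{prop: main} applies with $s=d+r$.

(b) Let $H$ be an infinite cyclic subgroup of $G$, and let $(N,Z)$ be one of the pairs given by Lemma \ref{lemma: chain}. By hypothesis, $Z$ is cyclic. Its generator $z$ survives in a finite $p$-group, of exponent $m$ say. Let $K$ be a finite subgroup of $N/Z$. It is a $p$-group, by Lemma \ref{lemma: primes}(a). Its preimage is torsion-free and virtually cyclic, hence infinite cyclic, so $z$ is a $|K|$-th power in $G$. This forces $|K|<m$.

Lemma \ref{lemma: roots} shows that Proposition \ref{prop: quotient}(b) applies with $s=d+1$. So $\ucd(N/Z)\le d$. This time the preimages of the finite subgroups of $N/Z$ belong to $\mF[H]$. Lemma \ref{lemma: change} therefore gives $\cd_{\mF[H]\cap N}(N)\le d$ and $\cd_{\mF[H]}(\Comm_G[H])\le d+1$. As $d+1\ge3$, Theorems \ref{th: LM} and \ref{th: LW} yield $\uugd(G)\le d+1$.
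\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $\Delta(G)$ is finite. Clearly $\ucd(G)\le\Delta(G)$. By Lemma \ref{lemma: roots}, Proposition \ref{prop: main} applies with $s=\max\{2,\Delta(G)\}$.
\end{proof}

\begin{proof}[Proof of Corollary D]
The group $\mathrm{Out}(A)$ has finite virtual cohomological dimension (Charney, Vogtmann, \cite{CV}) and is virtually residually $p$ (Toinet, \cite{Toinet}). So (a) follows from Theorems \ref{th: index} and A.

For (b) and (c) we recall a standard fact. Let $L$ be finitely generated and residually $p$, and let $F$ be a residually $p$ group that acts on $L$ and acts trivially on $\HH_1(L;\Z/p)$. Then $L\rtimes F$ is residually $p$. Indeed, the characteristic subgroups of $p$-power index in $L$ intersect trivially, and $F$ acts on each of the corresponding quotients through a $p$-group, by Burnside's theorem.

A group as in (b) has finite cohomological dimension. It has the form $N\rtimes F$, where $F$ is free and $N$ is finitely generated with a shorter series. By induction, $N$ has a characteristic residually $p$ subgroup $L$ of finite index. If $F_0$ is the kernel of the action of $F$ on $\HH_1(L;\Z/p)$, then $L\rtimes F_0$ is residually $p$ and has finite index. So Theorem A applies.

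In (c), let $N$ be the kernel of the extension. By Theorem \ref{th: index}, we may assume that $Q$ is torsion-free. Choose a characteristic subgroup $L$ of finite index in $N$ that is torsion-free and residually $p$, and let $a$ be the order of the automorphism group of $\HH_1(L;\Z/p)$. The preimage $N\rtimes\langle t\rangle$ of an infinite cyclic subgroup of $Q$ contains the residually $p$ group $L\rtimes\langle t^a\rangle$ with index $a[N:L]$. The latter has geometric dimension at most $\gd(L)+1$. By Theorems B(a) and \ref{th: index}, the preimages of all virtually cyclic subgroups of $Q$ have uniformly bounded $\uugd$. Now apply Lemma \ref{lemma: change}(b) and Theorem \ref{th: LM}.

Finally, the level $3$ congruence subgroup of $\mathrm{GL}_n(\Z)$ is torsion-free and residually $3$, and its abelian subgroups are finitely generated, by Mal'cev's theorem. So Theorem B(b) gives \eqref{eq: luck} for its subgroups of geometric dimension at least two. The remaining subgroups are free. In a free group the commensurators of infinite cyclic subgroups are cyclic, and \eqref{eq: luck} follows from Theorem \ref{th: LW}.
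\end{proof}

\end{document}
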